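\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Bsp}[Def]{Example}

\newcommand{\add}{{\rm add}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\Db}[1]{{\mathscr D}^b(#1)}
\newcommand{\Kb}[1]{{\mathscr K}^b(#1)}
\newcommand{\prj}[1]{#1\mbox{{\rm -proj}}}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf Derived equivalences of centralizer matrix algebras:\\[1mm] a short proof of the classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Xi classified the centralizer algebras of single matrices over an arbitrary field up to Morita, derived and almost $\nu$-stable derived equivalence. We give a short proof that treats the three classifications together. Each block has a unique indecomposable projective-injective module, and derived equivalences preserve this module up to shift. All three necessary conditions can then be read off in the Grothendieck group. For the converse, one family of two-term tilting complexes suffices. Beyond basic homological algebra, the proof uses only Rickard's theorem on tilting complexes.
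\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

By Rickard's theorem \cite{R1}, the algebras derived equivalent to a given algebra are the endomorphism algebras of its tilting complexes. To classify a family of algebras up to derived equivalence, one still has to construct enough tilting complexes and to find invariants that rule out all other equivalences. This article concerns a family for which both tasks turn out to be elementary.

Let $R$ be a field. The \emph{centralizer matrix algebra} of a matrix $c\in M_n(R)$ is
$$S_n(c,R):=\{a\in M_n(R)\mid ac=ca\}.$$
Among these algebras are the quotients of $R[x]$ by nonzero proper ideals and the Auslander algebras of the rings $R[x]/(x^n)$. Li and Xi \cite{LX} introduced three relations on square matrices, called $M$-, $D$- and $AD$-equivalence. They are defined by elementary divisors and are recalled in Section \ref{sect3}. Our purpose is to give a short proof of the main result of \cite{LX}.

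\begin{Theo}[Li--Xi]\label{main}
Let $c\in M_n(R)$ and $d\in M_m(R)$, where $R$ is any field. The algebras $S_n(c,R)$ and $S_m(d,R)$ are

$(1)$ Morita equivalent if and only if $c$ and $d$ are $M$-equivalent;

$(2)$ derived equivalent if and only if $c$ and $d$ are $D$-equivalent;

$(3)$ almost $\nu$-stable derived equivalent if and only if $c$ and $d$ are $AD$-equivalent.
\end{Theo}

Up to Morita equivalence, a block of $S_n(c,R)$ is given by a local algebra $U$ and a sequence $h$ of positive integers, its gap word. The theorem says that all three kinds of equivalence preserve $U$, and that they determine $h$ exactly, up to permutation, and up to reversal, respectively.

The proof in \cite{LX} has a separate argument for each part. It recovers $U$ from the derived invariance of the center. Necessity in (2) is proved by passing to a splitting field, keeping track of inseparability, and comparing Cartan matrices. Necessity in (3) rests on a theorem of Chan and Marczinzik \cite[Theorem 4.4]{CM} and on a study of stable equivalences through Auslander--Reiten quivers. Sufficiency is obtained from the $\mathcal D$-split sequences of Hu and Xi \cite{HX2}. More recently, Hu, Liu and Zhao \cite{HLZ} gave a second proof of necessity in (2). They compute the zeroth Hochschild homology as a module over the center and apply the derived invariance of the cap product \cite{AK}. This invariant cannot distinguish (3) from (2). Hu, Ma, Zhang and Zhao \cite{HMZZ}, who take part (2) as known, show that derived equivalent centralizer matrix algebras are always related by a single tilting module.

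The present proof needs no field extensions, centers, Hochschild homology or stable categories, and it uses no result of \cite{LX}. It has three steps.

(a) A two-term tilting complex reverses any initial segment of $h$. These reversals generate all permutations, and the reversal of the whole word is almost $\nu$-stable (Lemma \ref{flip}).

(b) A derived equivalence between blocks preserves the indecomposable projective-injective module up to shift (Lemma \ref{anchor}). The endomorphism algebra of this module is $U$.

(c) In suitable coordinates, the Euler form is diagonal with entries proportional to those of $h$, and the module in (b) has class $(1,\dots,1)$. Hence a derived equivalence permutes the coordinates, up to a global sign. Classes of projective modules are decreasing vectors, and this identifies the permutation in the Morita and almost $\nu$-stable cases (Lemma \ref{invariants}).

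Several ingredients have earlier sources. The exact sequences in (a) are special cases of those in \cite[Lemma 2.11]{LX}, and the tilting argument is a special case of that for \cite[Theorem 1.1]{HX2}. Sorting by such reversals is the classical pancake sorting \cite{GP}. Step (b) is closely related to the derived restriction theorem of Fang, Hu and Koenig \cite{FHK}. Our direct proof adapts the familiar comparison of the two ends of a tilting complex over a local algebra (compare \cite{RZ}). The diagonalization in (c) is the one applied to Cartan matrices in \cite[Lemma 2.18]{LX}. The simplification comes mainly from combining (b) with (c).

Section \ref{sect2} contains the preliminaries and step (a). Section \ref{sect3} restates the matrix equivalences in terms of gap words. Section \ref{sect4} carries out (b) and (c) and proves Theorem \ref{main}. Section \ref{sect5} gives an example.

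\section{Preliminaries}\label{sect2}

\subsection{Notation and definitions}

Algebras are finite-dimensional over $R$, and modules are finitely generated left modules. Isomorphisms of algebras and equivalences of categories are $R$-linear. Homomorphisms of modules are composed from left to right. Thus $\Hom_A(M,-)$ is an equivalence from $\add(M)$, the category of direct summands of finite sums of copies of $M$, to the category $\prj{\End_A(M)}$ of projective $\End_A(M)$-modules.

Let $D=\Hom_R(-,R)$. The Nakayama functor $\nu=D\Hom_A(-,A)$ is an equivalence from projective to injective $A$-modules; we apply it to complexes termwise. We regard the homotopy category $\Kb{\prj A}$ as a full subcategory of the bounded derived category $\Db A$. A complex of projective modules is \emph{radical} if each differential has its image in the radical of the next term. Every bounded complex of projective modules is the direct sum of a radical complex and a contractible one. The radical summand is determined, up to isomorphism of complexes, by the isomorphism class in $\Db A$.

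\begin{Def}[\cite{HX1}]\label{almost}
A derived equivalence $F:\Db A\to\Db B$ is \emph{almost $\nu$-stable} if, after $F$ is composed with a suitable shift, the radical complexes $\cpx Q\simeq F^{-1}(B)$ and $\cpx{\bar Q}\simeq F(A)$ of projective modules have the form
$$0\to Q^{-r}\to\cdots\to Q^0\to 0,\qquad 0\to\bar Q^0\to\cdots\to\bar Q^r\to 0,$$
and the modules $Q=\bigoplus_{i<0}Q^i$ and $\bar Q=\bigoplus_{i>0}\bar Q^i$ satisfy $\add(Q)=\add(\nu Q)$ and $\add(\bar Q)=\add(\nu\bar Q)$.
\end{Def}

We always take $F$ to be shifted in this way. Then $Q^i$ is injective for $i\ne0$. Morita equivalences are almost $\nu$-stable, with $r=0$. The condition involves only the additive closures of the terms, so it is preserved by composition with Morita equivalences and by finite products of equivalences.

\subsection{Standard facts on derived equivalences}

We use the following three facts.

\smallskip
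(D1) Suppose that $\cpx T\in\Kb{\prj A}$ is a \emph{tilting complex}, that is, $\Hom(\cpx T,\cpx T[i])=0$ for $i\neq0$ and $\add(\cpx T)$ generates $\Kb{\prj A}$ as a triangulated category. If $B\simeq\End(\cpx T)$, then there is a derived equivalence $F:\Db A\to\Db B$ with $F(\cpx T)\simeq B$. This is Rickard's theorem \cite{R1,R2}.

\smallskip
(D2) A derived equivalence $F:\Db A\to\Db B$ restricts to an equivalence from $\Kb{\prj A}$ to $\Kb{\prj B}$ \cite{R1}. It therefore induces an isomorphism of the Grothendieck groups of these two categories, which preserves the \emph{Euler form}
$$\langle[\cpx X],[\cpx Y]\rangle=\sum_i(-1)^i\dim_R\Hom(\cpx X,\cpx Y[i]).$$
The Grothendieck group $K_0(A)$ of $\Kb{\prj A}$ is free on the classes of the indecomposable projective modules, and $[\cpx X]=\sum_i(-1)^i[X^i]$.

\smallskip
(D3) For $F$ as in (D2) and $\cpx X\in\Kb{\prj A}$, we have $F(\nu\cpx X)\simeq\nu F(\cpx X)$. Indeed, $\nu\cpx X$ represents the functor $D\Hom(\cpx X,-)$ on $\Db A$ (see \cite[Chapter I, 4.6]{H}), so Yoneda's lemma applies.

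\smallskip
It is also well known that derived equivalences respect blocks. We include the case that we need.

\begin{Lem}\label{blocks}
Let $A=\prod_iA_i$ and $B=\prod_jB_j$ be products of nonzero algebras. Assume that over each factor there is a nonzero homomorphism between any two indecomposable projective modules. Then a derived equivalence $F:\Db A\to\Db B$ restricts to equivalences $\Db{A_i}\to\Db{B_{\pi(i)}}$ for a bijection $\pi$ of the index sets.
\end{Lem}

{\it Proof.} The category $\Db B$ is the product of the categories $\Db{B_j}$. So $F$ sends each indecomposable projective $A_i$-module into one of these factors. By the assumption, the factor depends only on $i$; call its index $\pi(i)$. Every indecomposable object of $\Db{A_i}$ receives a nonzero morphism from a shift of $A_i$, and is therefore sent into the same factor. The same argument for $F^{-1}$ gives the inverse of $\pi$. $\square$

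\subsection{Endomorphism algebras of modules over quotients of $R[x]$}\label{sect2.3}

Let $U=R[x]/(f^\ell)$, where $\ell\ge1$ and $f$ is irreducible of degree $\delta$. For $1\le a\le\ell$, put $M(a):=U/\rad^a(U)=R[x]/(f^a)$. Then
\begin{equation}\label{dim}
\dim_R\Hom_U(M(a),M(b))=\delta\min\{a,b\},
\end{equation}
and for $a<b$ there is an exact sequence
\begin{equation}\label{ses}
0\lra M(b-a)\lra M(b)\lra M(a)\lra 0.
\end{equation}
The dual $DM(a)$ is an indecomposable $R[x]$-module with annihilator $(f^a)$, so it is isomorphic to $M(a)$. Hence $M(a)$ is both projective and injective over $R[x]/(f^a)$.

Let $h=(h_1,\dots,h_s)$ be a sequence of positive integers with sum $\ell$. We set
$$a_i:=h_1+\cdots+h_i,\qquad M:=\bigoplus_{i=1}^sM(a_i),\qquad \Lambda=\Lambda(U,h):=\End_U(M).$$
Up to isomorphism, $\Lambda$ depends only on $h$ and the $R$-algebra $U$. Its indecomposable projective modules are the pairwise non-isomorphic modules $P_i:=\Hom_U(M,M(a_i))$. We write
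$$P:=P_s=\Hom_U(M,U)$$
and denote the simple top of $P$ by $S$. Note that $\End_\Lambda(P)\simeq U$. For a second algebra $\Lambda'=\Lambda(U',h')$ of this kind, the corresponding objects carry a prime.

\begin{Lem}\label{pi}
$(1)$ $\nu P\simeq P$, and $P$ is the only indecomposable projective-injective $\Lambda$-module.

$(2)$ Every nonzero submodule of a projective $\Lambda$-module has a submodule isomorphic to $S$. Every nonzero quotient of an injective $\Lambda$-module has a quotient isomorphic to $S$.
\end{Lem}

{\it Proof.} We have $\nu P_i\simeq D\Hom_U(M(a_i),M)$. In particular,
$$\nu P\simeq DM\simeq\Hom_U(M,DU)\simeq\Hom_U(M,U)=P.$$
So $P$ is injective, and its socle, like its top, is $S$. An embedding $M(a_i)\to U$ induces an embedding $P_i\to P$, and a surjection $U\to M(a_i)$ induces a surjection $P\simeq\nu P\to\nu P_i$. This gives (2). If $P_i$ is injective, then the embedding $P_i\to P$ splits, and so $i=s$. $\square$

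\medskip
The next lemma supplies all the derived equivalences that we need.

\begin{Lem}\label{flip}
Let $2\le q\le s$ and $h'=(h_q,\dots,h_1,h_{q+1},\dots,h_s)$. Then there is a derived equivalence between $\Lambda=\Lambda(U,h)$ and $\Lambda'=\Lambda(U,h')$. For $q=s$, it can be chosen almost $\nu$-stable.
\end{Lem}

{\it Proof.} Put $b:=a_q$, $X:=\bigoplus_{i<q}M(a_i)$ and $N:=\bigoplus_{i\ge q}M(a_i)$. Then $M=X\oplus N$, and the module defining $\Lambda'$ is $M'=\bigoplus_{i<q}M(b-a_i)\oplus N$. Take the direct sum of the sequences \eqref{ses} for $a=a_1,\dots,a_{q-1}$ and the split sequence $0\to N\to N\to0\to0$. This is an exact sequence
$$0\lra M'\stackrel{\iota}{\lra}E\stackrel{\rho}{\lra}X\lra0,\qquad E=M(b)^{q-1}\oplus N.$$
An indecomposable summand of $E$ has the form $M(t)$ with $t\ge b$. It is projective and injective over $R[x]/(f^t)$, and the sequences \eqref{ses} consist of modules over this ring. Hence they stay exact under $\Hom_U(E,-)$ and $\Hom_U(-,E)$. It follows that
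\begin{center}
$(*)$\quad every map $E\to X$ factors through $\rho$, and every map $M'\to E$ factors through $\iota$.
\end{center}

Identify $\prj\Lambda$ with $\add(M)$, and let $\cpx T$ be the complex $E\stackrel{\rho}{\to}X$ in degrees $-1$ and $0$. By $(*)$, we have $\Hom(\cpx T,\cpx T[1])=0$. A chain map $\cpx T\to\cpx T[-1]$ is a map $\theta:X\to E$ with $\rho\theta=0$, and is zero because $\rho$ is surjective. The complex $\cpx T$ is the direct sum of $N[1]$ and the complexes $M(b)\to M(a_i)$ for $i<q$. As $M(b)$ is a summand of $N$, the triangulated category generated by $\add(\cpx T)$ contains every $M(a_i)$. So $\cpx T$ is a tilting complex.

Restriction to the kernel of $\rho$ is an algebra homomorphism $\End(\cpx T)\to\End_U(M')=\Lambda'$. It is surjective: by $(*)$, an endomorphism of $M'$ extends to $E$, and then it induces an endomorphism of $X$. To see that it is injective, let $(\alpha,\beta)$ be a chain endomorphism of $\cpx T$ with $\iota\alpha=0$. Then $\alpha=\rho\theta$ for some $\theta:X\to E$. From $\rho\beta=\alpha\rho=\rho\theta\rho$ we get $\beta=\theta\rho$, so $(\alpha,\beta)$ is null-homotopic. Now (D1) gives a derived equivalence $F:\Db\Lambda\to\Db{\Lambda'}$ with $F(\cpx T)\simeq\Lambda'$.

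Suppose that $q=s$. Under our identification, $N=P$, $E=P^s$ and $\Lambda=X\oplus P$. Since $P[1]$ is a summand of $\cpx T$, its image under $F$ is an indecomposable projective module. By (D3) and Lemma \ref{pi}(1), this module is also injective, hence isomorphic to $P'$. Applying $F$ to the triangle $X\to\cpx T\to P^s[1]\to X[1]$, we see that $F(X)$ is isomorphic to a complex $\Lambda'\to(P')^s$ in degrees $0$ and $1$. Therefore
$$F^{-1}(\Lambda')\simeq\big(P^s\to X\big)\ \mbox{ in degrees }-1,0,\qquad F(\Lambda)\simeq\big(\Lambda'\to(P')^{s+1}\big)\ \mbox{ in degrees }0,1.$$
In the radical summands of these complexes, the terms of nonzero degree lie in $\add(P)$ and $\add(P')$, respectively. Since $\nu P\simeq P$ and $\nu P'\simeq P'$, the equivalence $F$ is almost $\nu$-stable. $\square$

\section{Equivalence relations of matrices}\label{sect3}

We recall the definitions from \cite[Section 3.1]{LX}. For $c\in M_n(R)$, let $\mathcal M_c$ be the set of those elementary divisors of $c$ that are maximal under divisibility. For $g=f^\ell\in\mathcal M_c$ with $f$ irreducible, put
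$$P_c(g):=\{a\ge1\mid f^a\mbox{ is an elementary divisor of }c\}.$$
To a set $T=\{a_1<\cdots<a_s\}$ of positive integers one attaches a multiset and a set:
$$\mathcal H_T:=\{\{a_1,\,a_2-a_1,\,\dots,\,a_s-a_{s-1}\}\},\qquad \mathcal J_T:=\{a_s-a_{s-1},\,\dots,\,a_s-a_1,\,a_s\}.$$

\begin{Def}\label{relations}
Let $c\in M_n(R)$ and $d\in M_m(R)$. Consider the bijections $\pi:\mathcal M_c\to\mathcal M_d$ such that $R[x]/(g)\simeq R[x]/(\pi(g))$ as algebras for all $g\in\mathcal M_c$. The matrices $c$ and $d$ are

$(1)$ \emph{$M$-equivalent} if one such $\pi$ satisfies $P_c(g)=P_d(\pi(g))$ for all $g$;

$(2)$ \emph{$D$-equivalent} if one such $\pi$ satisfies $\mathcal H_{P_c(g)}=\mathcal H_{P_d(\pi(g))}$ for all $g$;

$(3)$ \emph{$AD$-equivalent} if one such $\pi$ satisfies, for each $g$, either $P_c(g)=P_d(\pi(g))$ or $P_c(g)=\mathcal J_{P_d(\pi(g))}$.
\end{Def}

As in \cite{HMZZ}, we call $(a_1,a_2-a_1,\dots,a_s-a_{s-1})$ the \emph{gap word} of $T$. It determines $T$, its entries form $\mathcal H_T$, and its reverse is the gap word of $\mathcal J_T$. Let $h_c(g)$ be the gap word of $P_c(g)$. The three conditions of Definition \ref{relations} then say that $h_d(\pi(g))$ is
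\begin{center}
(1) equal to $h_c(g)$;\qquad (2) a permutation of $h_c(g)$;\qquad (3) equal to $h_c(g)$ or to its reverse.
\end{center}

\begin{Lem}\label{basic}
The algebra $S_n(c,R)$ is Morita equivalent to $\Lambda_c:=\prod_{g\in\mathcal M_c}\Lambda\big(R[x]/(g),h_c(g)\big)$.
\end{Lem}

{\it Proof.} Let $x$ act on the space $V$ of row vectors of length $n$ by $v\mapsto vc$. Then $S_n(c,R)=\End_{R[x]}(V)$, and $V$ is the direct sum of the modules $R[x]/(f^a)$, where $f^a$ runs through the elementary divisors of $c$ with their multiplicities. Omitting repeated summands does not change $\add(V)$, hence does not change the Morita class of the endomorphism algebra. There are no nonzero maps between summands that belong to different irreducible polynomials. $\square$

\section{Derived equivalences of centralizer matrix algebras}\label{sect4}

\subsection{Invariants of a block}

In this subsection, $\Lambda=\Lambda(U,h)$ and $\Lambda'=\Lambda(U',h')$ are as in Subsection \ref{sect2.3}, and
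$$G:\Db{\Lambda'}\lra\Db{\Lambda}$$
is an arbitrary derived equivalence.

\begin{Lem}\label{anchor}
There is an integer $k$ such that $G(P')\simeq P[-k]$. In particular, $U'\simeq U$ as algebras.
\end{Lem}

{\it Proof.} Represent $G(P')$ by a radical complex of projective modules
$$\cpx X:\quad 0\lra X^k\lra\cdots\lra X^r\lra0,\qquad X^k\ne0\ne X^r.$$
By (D3) and Lemma \ref{pi}(1), we have $\cpx X\simeq\nu\cpx X$ in $\Db\Lambda$.

A surjection onto a projective module splits, and so does an embedding of an injective module. As $\cpx X$ is radical, it follows that $H^r(\cpx X)\neq0$ and $H^k(\nu\cpx X)\ne0$. Thus $H^r(\cpx X)\simeq H^r(\nu\cpx X)$ is a nonzero quotient of the injective module $\nu X^r$, and $H^k(\cpx X)\simeq H^k(\nu\cpx X)$ is a nonzero submodule of the projective module $X^k$. Lemma \ref{pi}(2) gives a chain map
$$\cpx X[r]\twoheadrightarrow H^r(\cpx X)\twoheadrightarrow S\hookrightarrow H^k(\cpx X)\hookrightarrow\cpx X[k],$$
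which is nonzero on $H^0$. Hence $\Hom(P'[r],P'[k])\simeq\Hom(\cpx X[r],\cpx X[k])\ne0$, and this forces $r=k$.

So $\cpx X=X^k[-k]$, where $X^k$ is indecomposable, projective and isomorphic to $\nu X^k$. By Lemma \ref{pi}(1), $X^k\simeq P$. Finally, $U'\simeq\End_{\Lambda'}(P')\simeq\End_\Lambda(P)\simeq U$. $\square$

\begin{Lem}\label{invariants}
$(1)$ The word $h'$ is a permutation of $h$.

$(2)$ Suppose that $G(\Lambda')$ is isomorphic to a bounded complex $\cpx Q$ of projective modules with $Q^i$ injective for all $i\ne0$. Let $k$ be as in Lemma $\ref{anchor}$. Then $h'=h$ if $k$ is even, and $h'$ is the reverse of $h$ if $k$ is odd.
\end{Lem}

{\it Proof.} Identify $K_0(\Lambda)$ with $\mathbb Z^s$, with standard basis $e_1,\dots,e_s$, by setting
$$[P_i]=e_1+\cdots+e_i.$$
Then $[P]=\one:=(1,\dots,1)$. By \eqref{dim}, $\langle[P_i],[P_j]\rangle=\delta(h_1+\cdots+h_{\min\{i,j\}})$, and therefore
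$$\langle u,v\rangle=\delta\sum_{i=1}^sh_iu_iv_i\qquad\mbox{for all }u,v\in\mathbb Z^s.$$
We use the same kind of coordinates for $\Lambda'$. By (D2), $s'=s$. By Lemma \ref{anchor}, $\delta'=\delta$, since $\delta=\dim_RU/\rad(U)$. Let $w:K_0(\Lambda')\to K_0(\Lambda)$ be $(-1)^k$ times the isomorphism induced by $G$. Then $w$ preserves the Euler forms, and $w(\one)=\one$ by Lemma \ref{anchor}.

(1) For $v=w(e_j)$, we have
$$\delta\sum_{i=1}^sh_iv_i(v_i-1)=\langle v,v-\one\rangle=\langle e_j,e_j-\one\rangle'=0.$$
Every summand on the left is nonnegative, so every $v_i$ is $0$ or $1$. Thus $w(e_1),\dots,w(e_s)$ are $s$ nonzero vectors in $\{0,1\}^s$ with sum $\one$. Hence $w(e_j)=e_{\sigma(j)}$ for a permutation $\sigma$. Comparing $\langle e_j,e_j\rangle'$ with $\langle e_{\sigma(j)},e_{\sigma(j)}\rangle$ gives $h'_j=h_{\sigma(j)}$.

(2) The class of a projective module has weakly decreasing coordinates. By Lemma \ref{pi}(1), $[\cpx Q]$ differs from $[Q^0]$ by an integer multiple of $\one$, so its coordinates are weakly decreasing too. On the other hand, $[\Lambda']=(s,s-1,\dots,1)$, and hence
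$$[\cpx Q]=(-1)^kw([\Lambda'])=(-1)^k\sum_{j=1}^s(s+1-j)\,e_{\sigma(j)}.$$
It follows that $\sigma(1)<\cdots<\sigma(s)$ if $k$ is even, and $\sigma(1)>\cdots>\sigma(s)$ if $k$ is odd. $\square$

\subsection{The three classifications: Proof of Theorem \ref{main}}

By Lemma \ref{basic} and the remarks after Definition \ref{almost}, we may replace $S_n(c,R)$ and $S_m(d,R)$ by $\Lambda_c$ and $\Lambda_d$. We use the description of the three matrix equivalences by gap words.

\smallskip
{\it Necessity.} Let $F:\Db{\Lambda_c}\to\Db{\Lambda_d}$ be a derived equivalence. By \eqref{dim}, Lemma \ref{blocks} applies. It gives a bijection $\pi:\mathcal M_c\to\mathcal M_d$ such that, for each $g\in\mathcal M_c$, the functor $F^{-1}$ restricts to an equivalence $G:\Db{\Lambda'}\to\Db\Lambda$, where
$$\Lambda=\Lambda\big(R[x]/(g),h_c(g)\big),\qquad\Lambda'=\Lambda\big(R[x]/(\pi(g)),h_d(\pi(g))\big).$$
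By Lemmas \ref{anchor} and \ref{invariants}(1), $R[x]/(g)\simeq R[x]/(\pi(g))$, and $h_d(\pi(g))$ is a permutation of $h_c(g)$. So $c$ and $d$ are $D$-equivalent.

If $F$ is almost $\nu$-stable, then $G(\Lambda')$ is represented by the $\Lambda$-component of the complex $\cpx Q$ in Definition \ref{almost}. Its terms of nonzero degree are injective. By Lemma \ref{invariants}(2), $h_d(\pi(g))$ is $h_c(g)$ or its reverse. So $c$ and $d$ are $AD$-equivalent.

If $F$ is induced by a Morita equivalence, then $G(\Lambda')$ and $G(P')$ are projective modules. Lemma \ref{invariants}(2) applies with $k=0$ and gives $h_d(\pi(g))=h_c(g)$. So $c$ and $d$ are $M$-equivalent.

\smallskip
{\it Sufficiency.} Equivalences of each of the three kinds can be assembled factor by factor. The bijection in Definition \ref{relations} pairs the factors of $\Lambda_c$ and $\Lambda_d$ so that, up to isomorphism, each pair is $\Lambda(U,h)$, $\Lambda(U,h')$ with a common $U$.

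If $h'=h$, the two algebras are equal. If $h'\neq h$ is the reverse of $h$, they are almost $\nu$-stable derived equivalent by Lemma \ref{flip} with $q=s$. This settles (1) and (3).

Finally, let $h'$ be any permutation of $h$. The entry in position $q$ can be moved to the last position by reversing the first $q$ entries and then the whole word. By induction on $s$, a sequence of reversals of initial segments transforms $h$ into $h'$. So $\Lambda(U,h)$ and $\Lambda(U,h')$ are derived equivalent by Lemma \ref{flip}. This settles (2). $\square$

\section{An example and a further question}\label{sect5}

\begin{Bsp}
Let $c$, $c'$ and $c''$ be nilpotent matrices whose Jordan blocks have sizes $\{1,3,6\}$, $\{3,5,6\}$ and $\{2,3,6\}$. In each case $U=R[x]/(x^6)$, and the gap words are $(1,2,3)$, $(3,2,1)$ and $(2,1,3)$.

For $c$, Lemma \ref{flip} with $q=3$ replaces $M(1)$ and $M(3)$ by the kernels $M(5)$ and $M(3)$ of the surjections from $M(6)$. So the centralizers of $c$ and $c'$ are almost $\nu$-stable derived equivalent. By Theorem \ref{main}(1), they are not Morita equivalent.

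With $q=2$, the lemma replaces $M(1)$ by the kernel $M(2)$ of $M(3)\to M(1)$. So the centralizers of $c$ and $c''$ are derived equivalent. By Theorem \ref{main}(3), no derived equivalence between them is almost $\nu$-stable.
\end{Bsp}

Li and Xi ask whether Theorem \ref{main} extends to matrices over a principal ideal domain \cite[Question 3]{LX}. The argument above does not answer this question, because the decomposition in Lemma \ref{basic} is not available over such a ring.

\end{document}
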